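\documentclass[12pt]{article}
\usepackage{mathtools,amssymb,amsthm,fullpage}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\grad}{grad}
\let\phi\varphi

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A Short Proof of the Homogenisation Theorem\\ for Laminated Metamaterials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Waurick's theorem on the holomorphic $G$-limits of periodic laminates with sign-changing conductivity. It consists of one explicit corrector and one application of the open mapping theorem for holomorphic functions, and it quotes no result from homogenisation theory. A single formula covers the regular and the degenerate cases, for all bounded real profiles with bounded reciprocal and all bounded cross-sections. The formula also shows that parts of the original statement need correction: the limit for profiles of mean zero is of second rather than fourth order, and convergence fails precisely at certain resonances. A separate short argument determines the inner spectrum of a piecewise constant laminate and characterises well-posedness.
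\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:int}

This article is concerned with the Dirichlet problems
\[
   -\dive \alpha(nx_1)\grad u_n=f,\qquad u_n\in H_0^1(\Omega),
\]
as $n\to\infty$, where $\Omega$ is a cylinder and the real, $1$-periodic function $\alpha$ may change sign. These problems can be ill-posed for every $n$. In \cite{W22}, Waurick assigns a limit to them by replacing $\alpha$ with $\alpha-\lambda$, letting $n\to\infty$, and continuing the result holomorphically to $\lambda=0$. His main theorem, \cite[Theorem 2.10]{W22} (in detail, \cite[Theorem 12.4 and Corollary 12.5]{W22}), describes this \emph{holomorphic $G$-limit} and its spectrum for piecewise constant $\alpha$ on the unit cube. There are three cases, according to whether the means of $\alpha$ and $\alpha^{-1}$ vanish. Our purpose is to give a short, self-contained proof, see Theorem \ref{thm:hom}.

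For a first impression, let $\alpha$ take the values $1,-2,1$ on three slabs of equal width. Its mean is $0$ and that of $\alpha^{-1}$ is $1/2$. The limit equation will turn out to be $-2\partial_1^2u=f$, whereas \cite{W22} states a nonlocal equation of fourth order. So the theorem cannot be proved word for word as printed. We prove the assertions that are correct and replace the others by exact ones. The changes are listed in Remark \ref{rem:changes}, and Example \ref{ex:counter} shows that each of them is necessary.

The only earlier proof we know of is the one in \cite{W22}. It takes the passage $n\to\infty$ from the Murat--Tartar theorem on laminates \cite{MT97}. It translates this into convergence of operators by an abstract solution theory, diagonalises the limit through the polar decomposition of the gradient, and treats $\lambda\to0$ case by case.

We work instead in the eigenbasis $(e_\nu)_\nu$ of the Dirichlet Laplacian from the start. Adding one explicit term to $e_\nu$ solves the oscillating problem up to an error $O(1/n)$, as an integration by parts shows. This gives the existence of the limit and its diagonal form in one step, without extracting subsequences. The diagonal entries are
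\[
   b(\lambda)\,\frac{t_\nu+1}{t_\nu-g(\lambda)},
\]
with numbers $t_\nu>0$ and two scalar holomorphic functions $b$ and $g$. Continuation to $0$ is therefore possible exactly for data containing no modes with $t_\nu$ near $g(0)$. All three cases can be read off from this.

The same separation of variables also yields the two results of \cite{W22} on a fixed laminate, \cite[Theorems 2.2 and 2.3]{W22}, in sharper form, see Theorem \ref{thm:isp}. Their original proofs occupy Sections 5--8 and most of Section 13 there. For $r+1$ slabs, they use a determinant of size $4(r+1)$, an essential self-adjointness argument and uniform asymptotics for products of transition matrices. We replace these with the observation that a tridiagonal $r\times r$ matrix becomes diagonal at high frequencies.

Most of our tools are classical. The corrector is the first-order term of the two-scale expansion \cite{BLP78}, used in the spirit of Tartar's oscillating test functions \cite{MT97}. Holomorphic dependence on the conductivities is a standard theme in the theory of composites, see \cite{GP83}. Our continuation argument is the usual computation of the local spectrum of a vector under a diagonal operator. The resonances are those of the Dirichlet problem for the wave equation, see \cite{BD39}. For indefinite coefficients in one dimension, with a complex zeroth-order term, we also refer to \cite[Section 6.2]{DGJ26}.

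For two phases, the operator $A(\alpha)$ below is an affine function of the Poincar\'e variational operator of \cite{KPS07,BDT19}. The splitting off of piecewise harmonic functions in Lemma \ref{lem:fibre} is taken from that theory, see \cite[Section 3]{BDT19}. The closest earlier computation is \cite[Appendix A]{BDT19}, on two-phase laminates with periodic boundary conditions. Finite matrices for the plasmon modes of multi-layer structures appear in \cite{FD22}. That an anisotropic constant conductivity has an interval as its inner spectrum is known for $d=2$ from \cite{GNS20,BNS26}.

The article is organised as follows. Section \ref{sec:mr} contains the definitions and results, and Section \ref{sec:prel} the separation of variables. Section \ref{sec:isp} treats the inner spectrum and is not needed for the homogenisation theorem. The latter is proved in Sections \ref{sec:G} and \ref{sec:holG}. Two computations are deferred to Section \ref{sec:proofs}, and Section \ref{sec:con} concludes.

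All spaces are complex, and scalar products are linear in the second argument. We write $\N=\{1,2,\ldots\}$ and $\mm(\beta)\coloneqq\int_0^1\beta$. The spectrum of a linear relation $a$ in a Hilbert space $H$ is the set of $\lambda\in\C$ with $(a-\lambda)^{-1}\notin L(H)$.

\section{The main theorems}\label{sec:mr}

The following assumptions are in force throughout.

\begin{setting}\label{set}
Let $d\geq2$ and $\Omega\coloneqq(0,1)\times\widehat\Omega$, where $\widehat\Omega\subseteq\R^{d-1}$ is non-empty, open and bounded. Let $\alpha\colon\R\to\R$ be $1$-periodic with $\alpha,\alpha^{-1}\in L_\infty(\R)$. Functions of one variable act on $\Omega$ through $x_1$.
\end{setting}

We equip $H\coloneqq H_0^1(\Omega)$ with the scalar product $\langle v,u\rangle\coloneqq\langle\grad v,\grad u\rangle_{L_2}$. For a bounded, measurable, scalar or matrix-valued coefficient $a$, define $A(a)\in L(H)$ by
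\[
   \langle v,A(a)u\rangle=\langle\grad v,a\grad u\rangle_{L_2}\qquad(u,v\in H).
\]
The gradient maps $H$ unitarily onto $g_0(\Omega)\coloneqq\grad[H]$. It turns $A(a)$ into the operator $\iota_0^*a\iota_0$ of \cite{W22}, where $\iota_0\colon g_0(\Omega)\hookrightarrow L_2(\Omega)^d$. We use this identification for all notions from \cite{W22}. In particular, the \textbf{inner spectrum} of $a$ is $\sigma(A(a))$.

The equation $A(a)u=\phi$ means $-\dive a\grad u=-\Delta\phi$, and $-\Delta\colon H\to H^{-1}(\Omega)$ is the Riesz isomorphism. Hence the Dirichlet problem for $a$ is well-posed if and only if $A(a)$ is invertible. For such coefficients, \textbf{$G$-convergence} of $a_n$ to $a$ (weak convergence of the solutions for every right-hand side) says that $A(a_n)^{-1}\to A(a)^{-1}$ in the weak operator topology.

Let $(\psi_\ell)_{\ell\in\N}$ be an orthonormal basis of $L_2(\widehat\Omega)$ of eigenfunctions of the Dirichlet Laplacian, with $-\Delta\psi_\ell=\mu_\ell^2\psi_\ell$ and $0<\mu_\ell\to\infty$.

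The first theorem concerns a profile with values $\alpha_0,\ldots,\alpha_r\in\R\setminus\{0\}$. Let $J_\alpha(\varepsilon)$ be the symmetric tridiagonal $r\times r$ matrix with diagonal entries $\alpha_{j-1}+\alpha_j$ ($1\leq j\leq r$) and off-diagonal entries $-\varepsilon\alpha_j$ ($1\leq j<r$). Let $J_1(\varepsilon)$ be the same matrix for the profile $1$; it is strictly diagonally dominant for $0\leq\varepsilon<1$. Put $B(\varepsilon)\coloneqq J_1(\varepsilon)^{-1}J_\alpha(\varepsilon)$. The polynomial of \cite[Theorem 2.2]{W22} is
\[
   p_\alpha(t)\coloneqq\begin{pmatrix}1&0\end{pmatrix}T_r(t)\cdots T_0(t)\begin{pmatrix}0\\ \alpha_0\end{pmatrix},
   \qquad T_j(t)\coloneqq\begin{pmatrix}1&t/\alpha_j\\ \alpha_jt&1\end{pmatrix}.
\]

\begin{theorem}\label{thm:isp}
Let $h\coloneqq1/(r+1)$ and $\alpha=\alpha_j$ on $I_j\coloneqq(jh,(j+1)h)$ for $0\leq j\leq r$. Put $\varepsilon_\ell\coloneqq1/\cosh(\mu_\ell h)$.
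\begin{enumerate}
\item[(a)] The point spectrum and the spectrum of $A(\alpha)$ are
\begin{align*}
   \sigma_{\mathrm p}(A(\alpha))&=\{\alpha_0,\ldots,\alpha_r\}\cup\bigcup_{\ell\in\N}\sigma(B(\varepsilon_\ell)),\\
   \sigma(A(\alpha))&=\sigma_{\mathrm p}(A(\alpha))\cup\big\{\tfrac12(\alpha_{j-1}+\alpha_j);\ 1\leq j\leq r\big\}.
\end{align*}
The whole inner spectrum, including its continuous part, is a countable, nowhere dense subset of $[-\|\alpha\|_\infty,\|\alpha\|_\infty]$.
\item[(b)] $A(\alpha)$ is invertible if and only if $p_\alpha$ has no zero in $\{\tanh(\mu_\ell h);\ \ell\in\N\}\cup\{1\}$. In this case $-\dive\alpha\grad$, with domain $\{u\in H;\ \dive\alpha\grad u\in L_2(\Omega)\}$, is closed and continuously invertible in $L_2(\Omega)$.
\end{enumerate}
\end{theorem}

Part (a) contains \cite[Theorem 2.3]{W22}. Part (b) contains \cite[Theorem 2.2]{W22} and does without its hypothesis $\mm(\alpha^{-1})\neq0$.

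We return to general $\alpha$ and put
\[
   A_n\coloneqq A(\alpha(n\,\cdot)),\qquad R_n(\lambda)\coloneqq(A_n-\lambda)^{-1},\qquad
   \omega_0\coloneqq\C\setminus[-\|\alpha\|_\infty,\|\alpha\|_\infty].
\]
Call an open set $\omega\subseteq\bigcap_n\rho(A_n)$ \textbf{admissible} if $0\in\overline\omega$ and $(R_n)_n$ is uniformly bounded on compact subsets of $\omega$. Since $A_n$ is self-adjoint with $\|A_n\|\leq\|\alpha\|_\infty$, we have
\begin{equation}\label{eq:res}
   \|R_n(\lambda)\|\leq1/\dist(\lambda,\partial\omega_0)\qquad(\lambda\in\omega_0),
\end{equation}
so $\omega_0$ is admissible. For admissible $\omega$, let $\mathcal G$ be the set of all $\phi\in H$ such that
\begin{enumerate}
\item[(G1)] $R_n(\cdot)\phi$ converges weakly, locally uniformly on $\omega$, to a holomorphic $f_\phi\colon\omega\to H$;
\item[(G2)] $f_\phi$ extends holomorphically to $0$: for some open disc $D$ centred at $0$, it agrees on $D\cap\omega$ with a holomorphic function on $D$, again denoted by $f_\phi$.
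\end{enumerate}
Following \cite{W22}, we say that $(A_n)_n$ \textbf{holomorphically $G$-converges} if $\mathcal G$ is dense. Its limit is then the relation
\[
   a_\infty\coloneqq\{(f_\phi(0),\phi);\ \phi\in\mathcal G\}.
\]

For $\nu=(k,\ell)\in\N^2$, let $e_\nu$ be the function $\sin(k\pi\,\cdot)\otimes\psi_\ell$, normalised in $H$. Write $\phi_\nu\coloneqq\langle e_\nu,\phi\rangle$ and
\[
   t_\nu\coloneqq\frac{k^2\pi^2}{\mu_\ell^2},\qquad \tau\coloneqq-\mm(\alpha)\mm(\alpha^{-1}).
\]
On the unit cube, the $t_\nu$ are the numbers $k_1^2/(k_2^2+\cdots+k_d^2)$ with $k_1,\ldots,k_d\in\N$. Finally, whenever the entries are defined, let
\[
   \Gamma(\lambda)\coloneqq\diag\big(\mm((\alpha-\lambda)^{-1})^{-1},\ \mm(\alpha)-\lambda,\ldots,\mm(\alpha)-\lambda\big).
\]

\begin{theorem}[Homogenisation theorem]\label{thm:hom}
For $\lambda\in\omega_0$, the coefficients $\alpha(n\,\cdot)-\lambda$ $G$-converge to $\Gamma(\lambda)$. For every admissible $\omega$,
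\begin{align}
   \mathcal G&=\{\phi\in H;\ \text{there is $\delta>0$ with $\phi_\nu=0$ whenever $|t_\nu-\tau|<\delta$}\},\label{eq:G}\\
   f_\phi(0)&=\mm(\alpha^{-1})\sum_{\nu;\,\phi_\nu\neq0}\frac{t_\nu+1}{t_\nu-\tau}\,\phi_\nu e_\nu\qquad(\phi\in\mathcal G).\label{eq:f0}
\end{align}
The sequence $(A_n)_n$ holomorphically $G$-converges if and only if $\tau\notin\{t_\nu;\ \nu\in\N^2\}$. In particular, it does so whenever $\mm(\alpha)\mm(\alpha^{-1})\geq0$. The limit is as follows.
\begin{enumerate}
\item[(a)] If $\mm(\alpha^{-1})=0$, then $a_\infty^{-1}=\mathcal G\times\{0\}$ is densely but not everywhere defined, and $\sigma(a_\infty)=\C$.
\item[(b)] If $\mm(\alpha)=0$ and $\mm(\alpha^{-1})\neq0$, then $a_\infty=A(\Gamma(0))|_{\mathcal G}$ and
\[
   \overline{a_\infty}=A(\Gamma(0))=\frac1{\mm(\alpha^{-1})}\Delta^{-1}\partial_1^2,\qquad
   \sigma(\overline{a_\infty})=\conv\Big\{0,\frac1{\mm(\alpha^{-1})}\Big\}.
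\]
\item[(c)] If $\mm(\alpha)\mm(\alpha^{-1})\neq0$ and $\tau\notin\{t_\nu;\ \nu\in\N^2\}$, then $a_\infty=A(\Gamma(0))|_{\mathcal G}$ and
\[
   \overline{a_\infty}=A(\Gamma(0)),\qquad
   \sigma(\overline{a_\infty})=\conv\Big\{\mm(\alpha),\frac1{\mm(\alpha^{-1})}\Big\}.
\]
If $\mm(\alpha)\mm(\alpha^{-1})>0$, then $\mathcal G=H$ and no closure is needed.
\end{enumerate}
\end{theorem}

In (a), a limit coefficient on $L_2(\Omega)^d$ in the sense of \cite{W22} is the relation $\{0\}\times(\grad[\mathcal G]\oplus g_0(\Omega)^\bot)$.

\begin{remark}\label{rem:changes}
Besides allowing more general $\alpha$ and $\Omega$, Theorem \ref{thm:hom} differs from \cite[Theorem 2.10]{W22} in four points.
\begin{enumerate}
\item[(i)] In (b), \cite{W22} has the Laplacian in $x_2,\ldots,x_d$ in place of the full Laplacian, and consequently an unbounded spectrum. The formula for $f(\lambda)$ in the proof of \cite[Theorem 12.4]{W22} agrees with ours; a summand $k_1^2$ is lost there on passing to $\lambda=0$.
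\item[(ii)] In (c), the set given in \cite{W22} as the spectrum of the limit is the spectrum of its inverse.
\item[(iii)] In (c), the condition $\tau\notin\{t_\nu;\ \nu\in\N^2\}$ is missing in \cite{W22}. It matters only if $\mm(\alpha)\mm(\alpha^{-1})<0$.
\item[(iv)] In (b), and in (c) with $\mm(\alpha)\mm(\alpha^{-1})<0$, the limit has to be distinguished from its closure.
\end{enumerate}
\end{remark}

\section{Separation of variables -- preliminaries}\label{sec:prel}

The functions $e_\nu\in H$ form an orthogonal basis of $L_2(\Omega)$, and $-\Delta e_\nu=\mu_\ell^2(t_\nu+1)e_\nu$ for $\nu=(k,\ell)$. Thus $\langle e_\nu,v\rangle=\mu_\ell^2(t_\nu+1)\langle e_\nu,v\rangle_{L_2}$ for $v\in H$, and $(e_\nu)_\nu$ is an orthonormal basis of $H$.

For a constant matrix $\Gamma=\diag(p,q,\ldots,q)$ we have $-\dive\Gamma\grad e_\nu=\mu_\ell^2(pt_\nu+q)e_\nu$, that is,
\begin{equation}\label{eq:diag}
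   A(\Gamma)e_\nu=\frac{pt_\nu+q}{t_\nu+1}\,e_\nu.
\end{equation}
For fixed $\ell$, the numbers $\sqrt{t_\nu}$ are the positive multiples of $\pi/\mu_\ell$, and $\pi/\mu_\ell\to0$. Therefore
\begin{equation}\label{eq:dense}
   \overline{\{t_\nu;\ \nu\in\N^2\}}=[0,\infty)\qquad\text{and}\qquad\sigma(A(\Gamma))=\conv\{p,q\}.
\end{equation}

Next, let $a\in L_\infty(0,1)$ and $u,v\in H_0^1(0,1)$. Fubini's theorem gives
\begin{equation}\label{eq:fibre}
   \langle v\otimes\psi_{\ell'},A(a)(u\otimes\psi_\ell)\rangle=\delta_{\ell\ell'}\int_0^1a\,(\bar v'u'+\mu_\ell^2\bar vu).
\end{equation}
The case $a=1$ shows that the spaces $H_\ell\coloneqq H_0^1(0,1)\otimes\psi_\ell$ are closed and mutually orthogonal. Together they contain all the $e_\nu$, so $H=\bigoplus_\ell H_\ell$. By \eqref{eq:fibre}, each $H_\ell$ is invariant under $A(a)$. When working in $H_\ell$, we write $u$ for $u\otimes\psi_\ell$.

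\section{The inner spectrum and well-posedness}\label{sec:isp}

In this section $\alpha$ is piecewise constant, as in Theorem \ref{thm:isp}. A function supported in one slab is an eigenvector of $A(\alpha)$. In each $H_\ell$, this leaves only the values at the $r$ interfaces to be accounted for. The computation is in Section \ref{sec:proofs}.

\begin{lemma}\label{lem:fibre}
There is an orthogonal decomposition $H_\ell=H_0^1(I_0)\oplus\cdots\oplus H_0^1(I_r)\oplus V_\ell$ into invariant subspaces of $A(\alpha)$, with $\dim V_\ell=r$. On $H_0^1(I_j)$, the operator $A(\alpha)$ is multiplication by $\alpha_j$. On $V_\ell$, it is similar to $B(\varepsilon_\ell)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:isp}]
(a) By Lemma \ref{lem:fibre}, the self-adjoint operator $A(\alpha)$ has an orthonormal basis of eigenvectors, with the stated eigenvalues. Its spectrum is the closure of the set of eigenvalues. As $\ell\to\infty$,
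\[
   B(\varepsilon_\ell)\to B(0)=\diag\big(\tfrac12(\alpha_{j-1}+\alpha_j)\big)_{1\leq j\leq r}.
\]
The eigenvalues of a matrix depend continuously on it, so the closure is $\sigma_{\mathrm p}(A(\alpha))\cup\sigma(B(0))$. This set is closed and countable, hence nowhere dense in $\R$. Finally, $\|A(\alpha)\|\leq\|\alpha\|_\infty$.

(b) By \eqref{eq:fibre}, $0$ is an eigenvalue if and only if $(\alpha u')'=\mu^2\alpha u$ has a non-zero solution $u\in H_0^1(0,1)$ for some $\mu=\mu_\ell$. For $y\coloneqq(u,\alpha u'/\mu)^\top$, the equation reads
\[
   y'=\mu\begin{pmatrix}0&1/\alpha\\ \alpha&0\end{pmatrix}y.
\]
So $y$ is continuous, and crossing $I_j$ multiplies it by $\cosh(\mu h)T_j(\tanh(\mu h))$. The condition $u(0)=0$ makes $y(0)$ a multiple of $(0,\alpha_0)^\top$. Thus a non-zero solution with $u(1)=0$ exists precisely when $p_\alpha(\tanh(\mu h))=0$.

Moreover, $T_j(1)=(1,\alpha_j)^\top(1,1/\alpha_j)$ gives $p_\alpha(1)=\prod_{j=1}^r(1+\alpha_{j-1}/\alpha_j)$. This vanishes precisely when $0\in\sigma(B(0))$. The equivalence now follows from (a).

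If $A(\alpha)$ is invertible, the $L_2$-realisation has the bounded, everywhere defined inverse $A(\alpha)^{-1}(-\Delta)^{-1}|_{L_2(\Omega)}$. In particular, it is closed.
\end{proof}

\section{Classical $G$-convergence}\label{sec:G}

Let $\alpha$ again be as in Setting \ref{set}. The functions
\[
   b(\lambda)\coloneqq\mm((\alpha-\lambda)^{-1}),\qquad g(\lambda)\coloneqq-b(\lambda)(\mm(\alpha)-\lambda)
\]
are holomorphic off the essential range of $\alpha$, in particular on $\omega_0$ and near $0$. We have $g(0)=\tau$, and $g(\lambda)\to-1$ as $|\lambda|\to\infty$. Also, $b$ has no zero in $\omega_0$. Indeed, $(\alpha-\lambda)^{-1}$ has a fixed sign for real $\lambda\in\omega_0$, and its imaginary part has a fixed sign for non-real $\lambda$. Wherever $b(\lambda)\neq0$, formula \eqref{eq:diag} gives
\begin{equation}\label{eq:c}
   A(\Gamma(\lambda))e_\nu=c_\nu(\lambda)e_\nu,\qquad c_\nu(\lambda)\coloneqq\frac{t_\nu-g(\lambda)}{b(\lambda)(t_\nu+1)}.
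\end{equation}

The following lemma is all the homogenisation we need. It is verified in Section \ref{sec:proofs}.

\begin{lemma}\label{lem:corr}
Let $\lambda\in\omega_0$ and $\nu\in\N^2$, and put
\[
   w_n\coloneqq e_\nu+P_n\,\partial_1e_\nu,\qquad
   P_n(x_1)\coloneqq\int_0^{x_1}\Big(\frac1{b(\lambda)(\alpha(ny)-\lambda)}-1\Big)\,\mathrm dy.
\]
Then $w_n\in H$, $w_n\rightharpoonup e_\nu$ weakly in $H$, and $\|(A_n-\lambda)w_n-c_\nu(\lambda)e_\nu\|=O(1/n)$.
\end{lemma}

\begin{proposition}\label{prop:G}
For $\lambda\in\omega_0$, the operator $A(\Gamma(\lambda))$ is invertible, and $R_n(\lambda)\to A(\Gamma(\lambda))^{-1}$ in the weak operator topology.
\end{proposition}

\begin{proof}
Applying the uniformly bounded operators $R_n(\lambda)$ to the error in Lemma \ref{lem:corr}, we get $w_n-c_\nu(\lambda)R_n(\lambda)e_\nu\to0$. Hence
\[
   c_\nu(\lambda)R_n(\lambda)e_\nu\rightharpoonup e_\nu .
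\]
By \eqref{eq:res}, this forces $|c_\nu(\lambda)|\geq\dist(\lambda,\partial\omega_0)$ for all $\nu$, so $A(\Gamma(\lambda))$ is invertible. The display is then the asserted convergence on the basis vectors, and \eqref{eq:res} extends it to $H$.
\end{proof}

\section{Holomorphic $G$-convergence}\label{sec:holG}

It remains to decide which of the limits just found can be continued to $\lambda=0$.

\begin{proof}[Proof of Theorem \ref{thm:hom}]
The first assertion is Proposition \ref{prop:G}. Let $\omega$ be admissible and $\phi,v\in H$. By the resolvent identity, the functions $\langle v,R_n(\cdot)\phi\rangle$ are locally Lipschitz on $\omega$, uniformly in $n$. They converge on the dense subset $\omega\setminus\R$, hence locally uniformly on $\omega$. The weak limit $f_\phi$ is weakly holomorphic, hence holomorphic. So (G1) holds for every $\phi$. By \eqref{eq:c}, for all $\nu$ and all $\lambda\in\omega\setminus\R$,
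\begin{equation}\label{eq:key}
   (t_\nu-g(\lambda))\,\langle e_\nu,f_\phi(\lambda)\rangle=b(\lambda)(t_\nu+1)\,\phi_\nu.
\end{equation}

\emph{The inclusion $\supseteq$ in \eqref{eq:G}.} Suppose $\phi_\nu=0$ whenever $|t_\nu-\tau|<\delta$. Choose a disc $D$ centred at $0$ on which $b$ is holomorphic and bounded and $|g-\tau|<\delta/2$. The functions $\frac{t_\nu+1}{t_\nu-g}=1+\frac{1+g}{t_\nu-g}$ with $\phi_\nu\neq0$ are uniformly bounded on $D$. Hence the orthogonal series
\[
   b(\lambda)\sum_{\nu;\,\phi_\nu\neq0}\frac{t_\nu+1}{t_\nu-g(\lambda)}\,\phi_\nu e_\nu
\]
converges uniformly on $D$ to a holomorphic function. It equals $A(\Gamma(\lambda))^{-1}\phi=f_\phi(\lambda)$ for non-real $\lambda\in D\cap\omega$. By continuity, it equals $f_\phi$ on all of $D\cap\omega$. This proves (G2) and \eqref{eq:f0}.

\emph{The inclusion $\subseteq$ in \eqref{eq:G}.} Suppose (G2) holds with a disc $D$, which we may take disjoint from the essential range of $\alpha$. By the identity theorem, \eqref{eq:key} holds on $D$. If $t_\nu=g(\lambda)$ for some $\lambda\in D$, then $b(\lambda)\neq0$ because $t_\nu\neq0$, and \eqref{eq:key} gives $\phi_\nu=0$. If $g$ is not constant on $D$, then $g(D)$ is a neighbourhood of $\tau$ by the open mapping theorem, and we are done. Otherwise $g$ is constant on the connected set $D\cup\omega_0$. Then $\tau=-1$, and the condition in \eqref{eq:G} is vacuous for $\delta=1$.

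\emph{The three cases.} If $\tau=t_\nu$ for some $\nu$, then $\mathcal G\perp e_\nu$ is not dense. Otherwise the subspace $\mathcal G$ contains every $e_\nu$ and is dense. Furthermore,
\begin{equation}\label{eq:full}
   \mathcal G=H\iff\tau<0.
\end{equation}
Indeed, for $\tau<0$ take $\delta=|\tau|$. For $\tau\geq0$, \eqref{eq:dense} shows that $\mathcal G$ contains no vector all of whose coefficients are non-zero.

If $\mm(\alpha^{-1})=0$, then $\tau=0$, and $a_\infty=\{0\}\times\mathcal G$ by \eqref{eq:f0}. For every $\lambda\in\C$, the relation $(a_\infty-\lambda)^{-1}=\mathcal G\times\{0\}$ has the dense domain $\mathcal G\neq H$. This is (a).

If $\mm(\alpha^{-1})\neq0$, then \eqref{eq:f0} divides $\phi_\nu$ by $c_\nu(0)$, while $A(\Gamma(0))$ multiplies it by $c_\nu(0)$. Both maps preserve $\mathcal G$, so they are mutually inverse on $\mathcal G$. Thus $a_\infty=A(\Gamma(0))|_{\mathcal G}$. For dense $\mathcal G$, the closure is the bounded operator $A(\Gamma(0))$, whose spectrum is given by \eqref{eq:dense}. Together with \eqref{eq:full}, this proves (b) and (c).
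\end{proof}

We now show that the four changes in Remark \ref{rem:changes} cannot be avoided, whichever admissible $\omega$ is used.

\begin{example}\label{ex:counter}
Let $\Omega=(0,1)^2$, so that $t_{(k,\ell)}=k^2/\ell^2$. All slabs have equal width.
\begin{enumerate}
\item[(i)] For the values $1,-2,1$ we have $\mm(\alpha)=0$ and $\mm(\alpha^{-1})=1/2$. The limit multiplies $e_{(k,\ell)}$ by $2k^2/(k^2+\ell^2)$ and is bounded. The operator in \cite[Theorem 2.10(b)]{W22} has the eigenvalues $2k^2/\ell^2$ and is unbounded.
\item[(ii)] For $\alpha=2$ we have $A_n=a_\infty=2$, with spectrum $\{2\}$. The set in \cite[Theorem 2.10(c)]{W22} is $\{1/2\}$.
\item[(iii)] Take the values $1,-s,1$, where $s>0$ and $s+1/s=7$. Then
\[
   \mm(\alpha)\mm(\alpha^{-1})=\tfrac19(2-s)(2-1/s)=-1,
\]
so $\tau=t_{(1,1)}$. There is no holomorphic $G$-limit, although neither mean vanishes.
\item[(iv)] For the values $1,-3,1$ we get $\tau=5/27$, which is not the square of a rational number. Here, as in (i), \eqref{eq:full} shows that $a_\infty$ is the restriction of a bounded operator to a proper dense subspace. So it is not closed.
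\end{enumerate}
\end{example}

\begin{remark}
The closure in (b) and (c) is what one obtains when (G2) is relaxed to a limit along the imaginary axis. For $\omega=\omega_0$ and $u,\phi\in H$,
\[
   A(\Gamma(0))u=\phi\iff f_\phi(\mathrm i\eta)\to u\quad(\eta\downarrow0).
\]
The implication $\Leftarrow$ holds because $\Gamma(\mathrm i\eta)\to\Gamma(0)$. For $\Rightarrow$, write
\[
   f_\phi(\mathrm i\eta)-u=A(\Gamma(\mathrm i\eta))^{-1}A(\Gamma(0)-\Gamma(\mathrm i\eta))u.
\]
The two operators have norms $O(1/\eta)$ and $O(\eta)$. Their product tends to $0$ on each $e_\nu$, since $c_\nu(0)\neq0$, and hence on all of $H$.
\end{remark}

\begin{remark}
For $d=1$, the proof of Lemma \ref{lem:corr} applies with $\mu=0$, and we obtain $f_\phi(\lambda)=b(\lambda)\phi$. Thus $\mathcal G=H$ and $a_\infty^{-1}=\mm(\alpha^{-1})$. If this mean vanishes, $a_\infty=\{0\}\times H$ has empty spectrum, which is \cite[Theorem 2.7]{W22}.
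\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{The lemma in Section \ref{sec:isp}}

\begin{proof}[Proof of Lemma \ref{lem:fibre}]
Write $\mu=\mu_\ell$. By \eqref{eq:fibre}, the spaces $H_0^1(I_j)$, extended by zero, are mutually orthogonal, and $A(\alpha)=\alpha_j$ on $H_0^1(I_j)$. Their joint orthogonal complement $V_\ell$ in $H_\ell$ is invariant by self-adjointness. It consists of the $u\in H_0^1(0,1)$ with $u''=\mu^2u$ on each $I_j$. Put $\xi_j\coloneqq u(jh)$, so that $\xi_0=\xi_{r+1}=0$. Then
\[
   u(jh+x)=\frac{\xi_j\sinh(\mu(h-x))+\xi_{j+1}\sinh(\mu x)}{\sinh(\mu h)}\qquad(0\leq x\leq h),
\]
and $u\mapsto\xi=(\xi_1,\ldots,\xi_r)^\top$ is an isomorphism from $V_\ell$ onto $\C^r$. Integration by parts gives
\[
   \int_{I_j}(|u'|^2+\mu^2|u|^2)=\big[\bar uu'\big]_{jh}^{(j+1)h}
   =\mu\coth(\mu h)\big(|\xi_j|^2+|\xi_{j+1}|^2-2\varepsilon_\ell\operatorname{Re}(\bar\xi_j\xi_{j+1})\big).
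\]
Summing over $j$ with the weights $\alpha_j$ and with the weights $1$, we find
\[
   \langle u,A(\alpha)u\rangle=\mu\coth(\mu h)\,\xi^*J_\alpha(\varepsilon_\ell)\xi,\qquad
   \langle u,u\rangle=\mu\coth(\mu h)\,\xi^*J_1(\varepsilon_\ell)\xi.
\]
By polarisation, $A(\alpha)|_{V_\ell}$ has the matrix $J_1(\varepsilon_\ell)^{-1}J_\alpha(\varepsilon_\ell)$ in the coordinates $\xi$.
\end{proof}

\subsection{The lemma in Section \ref{sec:G}}

\begin{proof}[Proof of Lemma \ref{lem:corr}]
Let $\nu=(k,\ell)$ and abbreviate $\kappa=k\pi$, $\mu=\mu_\ell$, $a_n=\alpha(n\,\cdot)-\lambda$, $b=b(\lambda)$ and $m=\mm(\alpha)-\lambda$. We work in $H_\ell$, where $e_\nu$ is a multiple $s$ of $\sin(\kappa\,\cdot)$.

Put $Q_n(x)\coloneqq\int_0^x(a_n-m)$. The derivatives of $P_n$ and $Q_n$ are uniformly bounded, $1/n$-periodic and of mean zero. So $P_n$ and $Q_n$ vanish at $0$ and $1$ and are uniformly $O(1/n)$. Consequently $w_n=s+P_ns'$ is bounded in $H_0^1(0,1)$ and tends to $s$ uniformly, hence weakly in $H_\ell$. From $1+P_n'=1/(ba_n)$ and $a_n=m+Q_n'$ we get
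\[
   a_nw_n'=b^{-1}s'+a_nP_ns'',\qquad a_nw_n=ms+Q_n's+a_nP_ns'.
\]
We insert this into \eqref{eq:fibre} and integrate the term with $Q_n'$ by parts. For $v\in H_\ell$,
\begin{align*}
   \langle v,(A_n-\lambda)w_n\rangle
   &=\int_0^1(b^{-1}\bar v's'+\mu^2m\,\bar vs)\\
   &\quad+\int_0^1a_nP_n(\bar v's''+\mu^2\bar vs')-\mu^2\int_0^1Q_n(\bar vs)'.
\end{align*}
Since $\int_0^1\bar v's'=\kappa^2\int_0^1\bar vs$, the first integral equals
\[
   \frac{\kappa^2/b+\mu^2m}{\kappa^2+\mu^2}\,\langle v,s\rangle=c_\nu(\lambda)\langle v,e_\nu\rangle.
\]
The other two terms are at most $C\|v\|/n$ in modulus, with $C$ independent of $n$ and $v$. As $(A_n-\lambda)w_n-c_\nu(\lambda)e_\nu$ belongs to $H_\ell$, its norm is at most $C/n$.
\end{proof}

\section{Conclusion}\label{sec:con}

Whether a periodic laminate has a holomorphic $G$-limit depends only on the position of the number $-\mm(\alpha)\mm(\alpha^{-1})$ relative to the frequency ratios $t_\nu$ of the cylinder. If the limit exists and $\mm(\alpha^{-1})\neq0$, its closure is given by the classical laminate formula, which may be elliptic, degenerate or hyperbolic. The proof used the product structure of $\Omega$ in two ways: it supplied a basis that diagonalises all the $A(\Gamma(\lambda))$ at once, and it made the corrector satisfy the boundary condition exactly. Other domains would need a different argument for the continuation to $\lambda=0$.

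\end{document}
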